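\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}\par\nopagebreak\smallskip}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
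\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\sExt}{\mathscr{E}\!\mathit{xt}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}

\begin{document}
\title[A short proof of the injectivity theorems]{A short proof of the injectivity theorems\\for schemes, stacks, and analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Murayama's injectivity, torsion-freeness, and
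vanishing theorems for generalized normal crossing pairs in equal
characteristic zero. It avoids hyperresolutions, the Deligne--Du Bois complex,
and weak factorization, and it assumes no earlier injectivity theorem. We write
the Grothendieck dual of the given line bundle as a finite complex of line
bundles on regular schemes. Popescu's theorem moves this complex to smooth
complex varieties, where the only Hodge theory needed is the symmetry between
\(H^{0,q}\) and \(H^{q,0}\).
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
The minimal model program for log canonical pairs rests on injectivity theorems
of Ambro and Fujino \cite{Amb14,Amb20,Fuj17}, which refine those of Koll\'ar
\cite{Kol86} and of Esnault and Viehweg \cite{EV92}. These theorems come from
Hodge theory and were first proved for varieties. Murayama \cite{Mur24},
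continuing his work on the klt case \cite{Mur21}, extended them to the
following kinds of spaces, all of equal characteristic zero:
\begin{enumerate}
\item[(0)] algebraic stacks that are decent and locally Noetherian, including
  schemes;
\item[(I)] formal schemes that are locally Noetherian;
\item[(II)] complex analytic spaces and their semianalytic germs;
\item[(III)] Berkovich spaces over a complete non-Archimedean field;
\item[(III\('\))] rigid analytic spaces over such a field with non-trivial
  valuation;
\item[(IV)] adic spaces locally of weakly finite type over a field as in
  (III\('\)).
\end{enumerate}
We call such a space a \textsl{base} if, in case (0) (resp.\ (I)), it is
locally quasi-excellent and carries a dualizing (resp.\ \(c\)-dualizing)
complex. In the other cases every space is a base.

\subsection{Injectivity, torsion-freeness, and vanishing theorems}
This paper gives a simpler proof of the main theorem of \cite{Mur24}. The terms
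in the statement are recalled in \S\ref{sect:gnc}. We count the irreducible
components of \(X\) among the log canonical (lc) centers of \((X,B)\).

\begin{mainthm}[{\cite[Theorem A]{Mur24}}]\label{thm:main}
Let \((X,B)\) be a generalized normal crossing pair in one of these categories,
and let \(f\colon X\to Y\) be a locally projective morphism to a base. Let
\(r\ge1\) be such that \(rB\) is integral, and let \(\sL\) and \(\sH\) be
invertible sheaves with
\[
  \sL^{\otimes r}\simeq\omega^{[r]}_{(X,B)}\otimes\sH .
\]
The following hold for every \(i\).
\begin{enumerate}[label=\((\roman*)\)]
\item\label{main:ev} \textup{(Esnault--Viehweg injectivity)} If \(\sH=\cO_X\)
  and \(D\) is an effective Cartier divisor supported on \(\Supp(B)\), then
  \(R^if_*\sL\to R^if_*(\sL(D))\) is injective.
\item\label{main:tk} \textup{(Tankeev--Koll\'ar injectivity)} If \(\sH\) is
  \(f\)-generated and \(D\) is an effective Cartier divisor that is cut out by
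  a section of \(\sH\) and contains no lc center, then
  \(R^if_*\sL\to R^if_*(\sL(D))\) is injective.
\item\label{main:tf} \textup{(Koll\'ar torsion-freeness)} If \(\sH\) is
  \(f\)-generated, and \(Y\) is an algebraic space in case \textup{(0)}, then
  each associated subspace of \(R^if_*\sL\) is the image of an lc center.
\item\label{main:ok} \textup{(Ohsawa--Koll\'ar vanishing)} If \(g\colon Y\to Z\)
  is a locally projective morphism to a base and \(\sH=f^*\sA\) with \(\sA\)
  invertible and \(g\)-ample, then \(R^jg_*R^if_*\sL=0\) for all \(j>0\).
\end{enumerate}
\end{mainthm}

For schemes we prove this for every proper \(f\). For the other spaces, the
local projectivity of \(f\) in \ref{main:ok} is understood locally on \(Z\).
The reduction to schemes needs this reading, both here and in \cite{Mur24}. If
\(f\) is only projective locally on \(Y\), then \ref{main:ok} is false for
complex manifolds (Example \ref{ex:counter}).

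\subsection{Overview of this paper}
The proof in \cite{Mur24} first treats regular \(X\). It approximates \(X\) by
singular varieties, resolves them, and applies Fujino's injectivity theorem to
one local cohomology class at a time. It then passes to general \(X\) through an
infinite simplicial resolution, which it controls with the Deligne--Du Bois
complex. Constructing that complex takes cubical hyperresolutions, weak
factorization, and an extension criterion for functors
\cite[\S\S3--7]{Mur24}. We use none of this. Our proof has three parts.
\begin{enumerate}[label=\((\arabic*)\)]
\item The Grothendieck dual of \(\sL\) is a finite complex of line bundles on
  the normalized strata of \(X\), and each differential is a restriction
  followed by a trace (\S\ref{sect:root}). We call this a \textsl{root
  complex}. The singularities of \(X\) play no further role.
\item Over \(\CC\), Galois covers turn the differentials into linear
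  combinations of pullbacks. Injectivity then holds because pullbacks preserve
  antiholomorphic forms (\S\ref{sect:complex}).
\item A regular local \(\QQ\)-algebra is a limit of local rings of smooth
  varieties. The resulting models of a regular proper scheme are eventually
  regular, so nothing has to be resolved, and injectivity passes to the limit
  (\S\ref{sect:regular}).
\end{enumerate}
The outcome is a single statement, Theorem \ref{thm:key}, from which all four
assertions follow (\S\ref{sect:proof}).

\subsection{Earlier work}
The complex in (1) is a version of Ishida's dualizing complex
\cite[Theorem 5.4]{Ish87}. That even powers of iterated residues are canonical
is Ambro's observation \cite[\S5]{Amb18}. In (2), we follow
\cite{Kol86,EV92,Fuj13} in using cyclic covers and in factoring a topological
surjection through a coherent subsheaf. Complexes of varieties appear in
\cite{GS96}, and the passage from absolute to relative statements by Serre
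vanishing is as in \cite{KS16,Amb20}. Using Popescu's theorem to reduce to the
geometric case is familiar from \cite{Pan03}. The arguments closest to (3) are
the proofs of vanishing theorems by approximation over complete discrete
valuation rings \cite{MN15,BFJ16} and over valuation rings
\cite[Theorem 10.1.1]{Lyu26}. The induction in \S\ref{sect:vanishing} is
Koll\'ar's \cite{Kol86}.

\begin{remark}
For varieties, Theorem \ref{thm:main} is stated in \cite{Amb20}, and
\cite{Mur24} refers to the proof given there. That proof deduces injectivity on
the abutment of a spectral sequence from injectivity on its first page, using a
splitting of all the pages (Theorem 3.2 in the arXiv version). We could not
verify this splitting. We therefore prove the case of varieties too, instead of
quoting it.
\end{remark}

\subsection{Notation and quoted results}\label{sect:quoted}
We omit direct images under finite morphisms from the notation. \textsl{Normal
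crossing} means simple normal crossing \'etale-locally. Besides Grothendieck
duality \cite{Har66}, limit arguments \cite[\S8 and 17.7.8]{EGAIV}, Nagata
compactification, and GAGA, we use the following.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{q:popescu} A regular \(\QQ\)-algebra is a filtered colimit of smooth
  \(\QQ\)-algebras \cite{Pop86}.
\item\label{q:hodge} On a smooth proper complex variety \(M\), global
  holomorphic forms are closed, and taking Dolbeault classes gives
  \(\overline{H^0(M,\Omega^q_M)}\simeq H^q(M,\cO_M)\)
  \cite[Proposition 5.3]{Del68}.
\item\label{q:res} If a finite group acts on a complex variety and preserves a
  smooth dense open subset \(V\), there is an equivariant resolution that is an
  isomorphism over \(V\) and in which the complement of \(V\) is a simple normal
  crossing divisor \cite[3.9.1, 3.35, and 3.36]{Kol07}.
\item\label{q:kv} Let \(w\colon W\to S\) be a proper, surjective, generically
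  finite morphism of smooth complex varieties. If \(Q\) is a
  \(w\)-numerically trivial \(\QQ\)-divisor with simple normal crossing support,
  then \(R^jw_*\omega_W(\lceil Q\rceil)=0\) for \(j>0\)
  \cite[Theorem 1-2-3]{KMM87}.
\item\label{q:lc} For the same \(w\), if \((S,\Delta)\) is lc, then the
  coefficients of \(w^*\Delta-K_{W/S}\) are at most \(1\). Also,
  \((S,\Delta+\Theta)\) is lc for a general member \(\Theta\) of a free linear
  system \cite[5.20 and 5.17]{KM98}.
\end{enumerate}

\section{Generalized normal crossing pairs and root complexes}\label{sect:root}
In this section, we compute the Grothendieck dual of \(\sL\).

\subsection{Generalized normal crossing pairs}\label{sect:gnc}
We recall the definitions from \cite{Amb20} and \cite[\S\S8.2--8.3]{Mur24}.
Fix a family of \(d\)-element subsets of \(\{1,\ldots,N\}\), called
\textsl{facets}, and let \(F_\circ\) be their intersection. A \textsl{face} is a
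set \(F\) that contains \(F_\circ\) and lies in a facet. Its
\textsl{codimension} is \(d-|F|\). We require:
\begin{enumerate}[label=(G\arabic*)]
\item\label{g1} Any two facets \(F,F'\) are joined by a chain of facets
  containing \(F\cap F'\) in which consecutive members meet in a face of
  codimension \(1\).
\item\label{g2} Each face of codimension \(1\) lies in at least two facets.
\end{enumerate}
Write \(\bA_F\subseteq\bA^N\) for the subspace with coordinates
\((z_i)_{i\in F}\). A \textsl{local model} is the union of the \(\bA_F\) over
all facets, with a boundary \(\sum_{i\in F_\circ}b_i\{z_i=0\}\), where
\(b_i\in\QQ\cap[0,1]\).

Let \(X\) be a Noetherian quasi-excellent \(\QQ\)-scheme with a dualizing
complex. If \((X,B)\) is a \textsl{generalized normal crossing pair}, then its
completion at each closed point is isomorphic to the completion of a local
model at the origin. Let \(\bar X\to X\) be the normalization, and let
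\(C\subseteq X\) and \(\bar C\subseteq\bar X\) be the conductors. The sheaf
\(\omega^{[r]}_{(X,B)}\) consists of the rational \(r\)-canonical forms such
that:
\begin{enumerate}[label=(W\arabic*)]
\item\label{w1} On \(\bar X\), the poles are bounded by \(r(\bar C+\bar B)\),
  where \(\bar B\) is the strict transform of \(B\).
\item\label{w2} For each component \(P\) of \(C\), the residues along the
  components of \(\bar C\) over \(P\) are pullbacks of one rational
  \(r\)-canonical form on \(P\).
\end{enumerate}
In the cited definitions, the formal isomorphisms are asked to match these
sheaves of forms. They then match the boundaries, since \(rB\) is the polar
divisor of a generator on the regular locus.

\subsection{Root complexes}
\begin{definition}[Root complexes]\label{def:root}
Let \(X\) be any Noetherian \(\QQ\)-scheme and \(\sM\) an invertible sheaf on
it. A \textsl{root complex of type \((\sM,r)\)} consists of the following data
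for \(p\ge0\), with \(X_p=\emptyset\) for \(p\gg0\):
\begin{enumerate}[label=\((\alph*)\)]
\item a finite \(X\)-scheme \(X_p\), an invertible sheaf \(\sN^p\) on \(X_p\),
  and an identification \((\sN^p)^{\otimes r}=\sM^{-1}|_{X_p}\);
\item \(X\)-morphisms \(X_p\xleftarrow{a}T_p\xrightarrow{b}X_{p+1}\) with \(b\)
  finite \'etale, and an isomorphism \(\theta\colon a^*\sN^p\to b^*\sN^{p+1}\)
  whose \(r\)-th power is the identity of \(\sM^{-1}|_{T_p}\).
\end{enumerate}
We require that the maps \(\partial=\tr_b\circ\,\theta\circ a^*\) make
\(\sN^\bullet\) a complex of \(\cO_X\)-modules.

Let \(\sH\) be invertible and let \(\beta\) be a section of
\(\sM\otimes\sH^{-1}\). We call \((\sN^\bullet,\beta)\) a \textsl{normal
crossing root complex with twist \(\sH\)} if each \(X_p\) is regular and
\(B_p\coloneqq\frac1r\dv(\beta|_{X_p})\) is a \(\QQ\)-divisor with normal
crossing support and coefficients at most \(1\). Its \textsl{centers} are the
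images in \(X\) of the lc centers of the pairs \((X_p,B_p)\).
\end{definition}

Root complexes pull back along any morphism to \(X\), and normal crossing ones
along any regular morphism. A root complex of type \((\sM,r)\) is also of type
\((\sM^{\otimes n},rn)\). For invertible \(\sA\), the complex
\(\sN^\bullet\otimes\sA^{-1}\) is of type \((\sM\otimes\sA^{\otimes r},r)\).

\begin{definition}[Faithful sections]
Let \(X\) be proper over a regular ring \(A\). For \(K\in D^b_{\mathrm{coh}}(X)\),
put
\[
  \DD^i(K)\coloneqq\Ext^i_A\bigl(\RR\Gamma(X,K),A\bigr).
\]
A section \(t\) of an invertible sheaf \(\sA\) is \textsl{faithful on \(K\)} if
the maps \(\DD^i(K)\to\DD^i(K\otimes\sA^{-1})\) induced by \(t\) are all
injective.
\end{definition}

If a product of sections is faithful, so is each factor. A section faithful on
\(K\) is faithful on every direct summand of \(K\).

\subsection{The dual of \texorpdfstring{\(\sL\)}{L}}
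\begin{proposition}[cf.\ {\cite[Theorem 5.4]{Ish87}; \cite[\S5]{Amb18}}]
\label{prop:dual}
Let \((X,B)\) be a connected generalized normal crossing pair as in
\S\ref{sect:gnc}, with \(rB\) integral and
\(\sL^{\otimes r}\simeq\omega^{[r]}_{(X,B)}\otimes\sH\). Then \(rB\) is Cartier.
Up to a shift, \(\sL^{-1}\otimes\omega_X^\bullet\) is quasi-isomorphic to a
normal crossing root complex \((\sN^\bullet,\beta)\) with twist
\(\sH^{\otimes2}\), where \(\beta\) is the equation of \(2rB\). Its centers are
lc centers of \((X,B)\).
\end{proposition}
\begin{proof}
By quasi-excellence, singular loci, reductions, and normalizations commute with
completion at closed points. We may therefore compute them on local models.

\step{1}{The strata.}
Put \(X_{(0)}=X\), and let \(X_{(p+1)}\) be the reduced singular locus of
\(X_{(p)}\). A face of codimension \(p+1\) lies in at least two faces of
codimension \(p\): this is \ref{g2} for \(p=0\) and is clear for \(p>0\). Hence,
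on a model, \(X_{(p)}\) is the union of the \(\bA_F\) over the faces \(F\) of
codimension \(p\).

Let \(X_p\) be the normalization of \(X_{(p)}\), let \(C_p\subseteq X_p\) be the
reduced preimage of \(X_{(p+1)}\), and let \(T_p\) be the normalization of
\(C_p\). On a model,
\[
  X_p=\coprod_{\operatorname{codim}F=p}\bA_F,\qquad
  C_p|_{\bA_F}=\sum_{i\in F-F_\circ}\{z_i=0\},\qquad
  T_p=\coprod_{\operatorname{codim}F=p}\ \coprod_{i\in F-F_\circ}\bA_{F-\{i\}}.
\]
So \(X_p\) is regular, the natural map \(b\colon T_p\to X_{p+1}\) is a finite
\'etale surjection, and \((X_0,C_0)=(\bar X,\bar C)\). Comparing monomials shows
that the ideal of \(X_{(p+1)}\) in \(X_{(p)}\) is \(\cO_{X_p}(-C_p)\).

The ideal \(\cO_X\cap\cO_{\bar X}(-r\bar B)\) is generated on a model by
\(\prod z_i^{rb_i}\), so \(rB\) is Cartier. The pullback \(B_p\) of \(B\) to
\(X_p\) is \(\sum_{i\in F_\circ}b_i\{z_i=0\}\) on \(\bA_F\). Its formal branches
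are defined \'etale-locally by quasi-excellence, so it has normal crossing
support. The lc centers of \((\bA_F,B_p)\) are lc centers of
\((\bA_{F'},\bar C+\bar B)\) for any facet \(F'\supseteq F\). Thus they map to lc
centers of \((X,B)\).

\step{2}{The dualizing complex.}
Since \(X\) is connected and locally equidimensional, a shift of
\(\omega_X^\bullet\) is represented by a residual complex \(\sR\) whose term of
degree \(p\) is a sum over the points of codimension \(p\). For \(S\) finite over
\(X\), put \(\sR_S=\sHom_X(\cO_S,\sR)\). Then \(\sR_{X_p}\) resolves an invertible
sheaf \(\omega_{X_p}\) placed in degree \(p\). Put \(\Omega_p=\omega_{X_p}(C_p)\).
Adjunction along \(a\colon T_p\to X_p\) and the \'etaleness of \(b\) give residue
isomorphisms
\[
  \rho\colon a^*\Omega_p\overset{\sim}{\longrightarrow}
  \omega_{T_p}(b^*C_{p+1})=b^*\Omega_{p+1}.
\]

Filter \(\sR\) by the subcomplexes \(\sR_{(p)}\coloneqq\sR_{X_{(p)}}\), which lie
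in degrees \(\ge p\). By Step 1,
\[
  \sR_{(p)}/\sR_{(p+1)}=\sHom_X\bigl(\cO_{X_p}(-C_p),\sR\bigr)=\sR_{X_p}(C_p),
\]
and this resolves \(\Omega_p[-p]\). So \(\Omega_p\) is the sheaf of sections of
\(\sR_{(p)}\) of degree \(p\) whose differential lies in \(\sR_{(p+1)}\). These
sheaves form a subcomplex \(\Omega_\bullet\subseteq\sR\). The inclusion is a
quasi-isomorphism because it is one on each graded piece.

The differential of \(\Omega_\bullet\) is \(\tr_b\circ\,\rho\circ a^*\). Indeed,
it suffices to check this over the generic points of \(X_{(p+1)}\), where
\(T_p=C_p\). There the residue is the map \(\omega_{X_p}(C_p)\to\omega_{C_p}\)
induced by the differential of \(\sR_{X_p}\), and the trace
\(\sR_{X_p}\to\sR\) is a map of complexes that restricts to \(\tr_b\) on
\(\omega_{C_p}\).

\step{3}{The roots.}
Put \(\sW=(\omega^{[r]}_{(X,B)})^{\otimes2}(-2rB)\). We construct isomorphisms
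\[
  \varphi_p\colon\sW|_{X_p}\longrightarrow\Omega_p^{\otimes2r}
  \qquad\text{with}\qquad
  b^*\varphi_{p+1}=\rho^{\otimes2r}\circ a^*\varphi_p .
\]
Condition \ref{w1} gives a map \(\varphi_0\) of invertible sheaves, which is
bijective away from \(C_0\). It is also bijective at the generic points of
\(C_0\), since the Chinese remainder theorem provides local forms satisfying
\ref{w2} with nonzero residue. Hence \(\varphi_0\) is an isomorphism.

Given \(\varphi_0,\ldots,\varphi_p\), we must show that
\(\rho^{\otimes2r}\circ a^*\varphi_p\) descends along \(b\). This can be checked
after completion at closed points. There it says that, for a face \(F\) of
codimension \(p+1\), the iterated residue of \(\varphi_0\) along a flag of faces
\[
  F_0\supsetneq F_1\supsetneq\cdots\supsetneq F_{p+1}=F
\]
does not depend on the flag.

Exactly two faces lie strictly between \(F_{j-1}\) and \(F_{j+1}\). The residues
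through them are opposite, because \(\Omega_\bullet\) is a complex. As \(2r\) is
even, the iterated residue depends only on \(F_0\). If two facets containing
\(F\) meet in a face \(F_1\) of codimension \(1\), we may use flags through
\(F_1\) for both, and the results agree by \ref{w2}. By \ref{g1}, all facets
containing \(F\) give the same result.

Finally, put \(\sN^p=\sL^{-1}\otimes\Omega_p\) and \(\theta=1\otimes\rho\). The
\(\varphi_p\) make \(\sN^\bullet\) a root complex of type
\((\cO_X(2rB)\otimes\sH^{\otimes2},2r)\). The remaining assertions were shown in
Step 1.
\end{proof}

\section{Injectivity over the complex numbers}\label{sect:complex}
In this section, all schemes are of finite type over \(\CC\). Derived direct
images are computed with Godement resolutions, so they are functorial on the
level of complexes.

\subsection{Complexes of pairs}
A \textsl{pair} \((W,E)\) here is a smooth proper variety \(W\) with a reduced
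simple normal crossing divisor \(E\). A \textsl{morphism} \((W',E')\to(W,E)\) is a
morphism \(g\colon W'\to W\) with \(g^{-1}(E)=E'\) as sets. A \textsl{complex of
pairs} \((W_\bullet,E_\bullet)\) is a finite sequence
\(W_0\leftarrow W_1\leftarrow\cdots\) of finite disjoint unions of pairs, whose
arrows are matrices of formal \(\CC\)-linear combinations of morphisms, and in
which consecutive arrows compose to zero. A contravariant functor from pairs to
complexes is evaluated on \((W_\bullet,E_\bullet)\) by forming the total complex.

\begin{proposition}\label{prop:hodge}
For every complex of pairs, every \(m\ge1\), and every \(i\), the map
\[
  H^i\bigl(W_\bullet,\cO(-mE_\bullet)\bigr)\longrightarrow
  H^i\bigl(W_\bullet,\cO(-E_\bullet)\bigr)
\]
is surjective.
\end{proposition}
\begin{proof}
By GAGA we may use the Euclidean topology. Let \(\CC_{W,E}\) be the extension by
zero of the constant sheaf on \(W-E\). Since
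\(\CC_{W,E}\subseteq\cO(-mE)\subseteq\cO(-E)\), it suffices to show that
\begin{equation}\label{eq:top}
  H^i(W_\bullet,\CC_{W_\bullet,E_\bullet})\longrightarrow
  H^i\bigl(W_\bullet,\cO(-E_\bullet)\bigr)
\end{equation}
is surjective.

We first remove the divisors. A \textsl{stratum} of \(E\) is a connected
component of an intersection of one or more components of \(E\). Consider the
sequence
\begin{equation}\label{eq:strata}
  0\longrightarrow\cO(-E)\longrightarrow\cO_W\longrightarrow
  \bigoplus_{S_0}\cO_{S_0}\longrightarrow
  \bigoplus_{S_0\subseteq S_1}\cO_{S_0}\longrightarrow\cdots,
\end{equation}
indexed by weakly increasing chains of strata, with the usual alternating
differential. To see that it is exact, take a stalk at which
\(E=\{z_1\cdots z_k=0\}\), and sort monomials by the set
\(J\subseteq\{1,\ldots,k\}\) of these variables that they involve. If
\(J=\{1,\ldots,k\}\), they occur only in \(\cO(-E)\) and \(\cO_W\). Otherwise they
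contribute the augmented cochain complex of the poset of strata containing
\(\{z_j=0\text{ for }j\le k,\ j\notin J\}\). This poset has a least element, so
that complex is exact. The part with \(J=\emptyset\) shows likewise that the
constant sheaves on the same varieties resolve \(\CC_{W,E}\).

These resolutions are functorial. Indeed, under a morphism \(g\) of pairs, the
preimage of a component of \(E\) is a union of components of \(E'\). So \(g\)
maps the interior of each stratum (the complement of all smaller strata) into
the interior of a single stratum. The resulting map on strata respects
inclusions and composition.

Thus \eqref{eq:top} is the map \(H^i(M_\bullet,\CC)\to H^i(M_\bullet,\cO)\) for a
complex \(M_0\leftarrow M_1\leftarrow\cdots\) of smooth proper varieties, possibly
of infinite length. For each such variety \(M\) there are natural maps of
complexes
\[
  \bigoplus_q\overline{H^0(M,\Omega_M^q)}[-q]\longrightarrow
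  \bigl(A^\bullet(M),d\bigr)\longrightarrow
  \bigl(A^{0,\bullet}(M),\bar\partial\bigr),
\]
where the second is the projection from the de Rham complex to the Dolbeault
complex and represents \(\RR\Gamma(M,\CC)\to\RR\Gamma(M,\cO)\). The composition
is a quasi-isomorphism by \ref{q:hodge}. It remains one on the total complexes
over \(M_\bullet\), so \eqref{eq:top} is surjective.
\end{proof}

\begin{corollary}\label{cor:relative}
Let \((W_\bullet,E_\bullet)\) be a complex of pairs over \(\bP^n\), and let
\(\sK_m\) be the derived direct image of \(\cO(-mE_\bullet)\) on \(\bP^n\). Then
\(\sExt^i(\sK_1,\omega_{\bP^n})\to\sExt^i(\sK_m,\omega_{\bP^n})\) is injective
for all \(i\) and all \(m\ge1\).
\end{corollary}
\begin{proof}
Let \(\Theta_p\subseteq W_p\) be the preimage of a general hypersurface of degree
\(k\). By Bertini's theorem, \((W_\bullet,E_\bullet+\Theta_\bullet)\) is a complex
of pairs. We have
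\[
  \cO(-mE_p-m\Theta_p)\subseteq\cO(-mE_p-\Theta_p)\subseteq\cO(-E_p-\Theta_p),
\]
so \(H^{n-i}(\bP^n,\sK_m(-k))\to H^{n-i}(\bP^n,\sK_1(-k))\) is surjective by
Proposition \ref{prop:hodge}. For \(k\gg0\), Serre duality and Serre vanishing
identify the dual map with
\[
  H^0\bigl(\bP^n,\sExt^i(\sK_1,\omega_{\bP^n})(k)\bigr)\longrightarrow
  H^0\bigl(\bP^n,\sExt^i(\sK_m,\omega_{\bP^n})(k)\bigr).
\]
This is injective for all \(k\gg0\), so the map of sheaves is injective.
\end{proof}

\subsection{Root complexes over varieties}
\begin{theorem}[Injectivity over \(\CC\)]\label{thm:complex}
Let \(X\) be a proper scheme over a smooth affine variety \(Y\). Let
\(\sN^\bullet\) be a root complex of type \((\sM,r)\) on \(X\) with all \(X_p\)
smooth. Let \(\sigma\) be a section of \(\sM\) that is nonzero on every component
of every \(X_p\). Put \(\Delta_p=\frac1r\dv(\sigma|_{X_p})\), and suppose that each
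\((X_p,\Delta_p)\) is lc. Then every power of \(\sigma\) is faithful on
\(\sN^\bullet\).
\end{theorem}
\begin{proof}
We exhibit \(\sN^\bullet\) as a direct summand of a complex to which Corollary
\ref{cor:relative} applies. Let \(U\subseteq X\) and \(U_p\subseteq X_p\) be the
loci where \(\sigma\) is invertible.

\step{1}{Replacing traces by morphisms.}
By induction on \(p\), choose finite \'etale covers \(V_p\to U_p\), connected and
Galois over each component of \(U_p\), so large that:
\begin{enumerate}[label=\((\alph*)\)]
\item \(\sN^p\) has a generator \(e_p\) on \(V_p\) with \(\sigma e_p^r=1\);
\item the finite \'etale map \(V_p\times_{X_p}T_p\to U_{p+1}\) splits completely
  over \(V_{p+1}\).
\end{enumerate}
Write \(G\) for the Galois group of a component of \(V_p\), and define
\[
  \iota\colon\sN^p|_U\to\cO_{V_p},\quad n\mapsto n/e_p,
  \qquad\qquad
  \pi\colon\cO_{V_p}\to\sN^p|_U,\quad h\mapsto|G|^{-1}\tr(he_p).
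\]
Then \(\pi\iota=1\). Hence \(\varepsilon=\iota\pi\) and \(\delta=\iota\partial\pi\)
satisfy \(\varepsilon\iota=\iota\), \(\delta\iota=\iota\partial\), and
\begin{equation}\label{eq:relations}
  \varepsilon^2=\varepsilon,\qquad
  \varepsilon\delta=\delta=\delta\varepsilon,\qquad \delta^2=0.
\end{equation}

The trace of a split cover is a sum over its sections, so
\[
  \varepsilon(h)=\sum_{\gamma\in G}\frac{1}{|G|}\,
  \frac{\gamma^*e_p}{e_p}\,\gamma^*h,
  \qquad
  \delta(h)|_V=\sum_u\frac{1}{|G_u|}\,
  \frac{u^*\theta(e_p)}{e_{p+1}}\,g_u^*h .
\]
Here \(V\) is a component of \(V_{p+1}\), and \(u\) runs over the
\(U_{p+1}\)-morphisms \(V\to V_p\times_{X_p}T_p\). The map \(g_u\colon V\to V_p\) is
the first projection of \(u\), and \(G_u\) is the group of the component in which
it lands. The ratios of generators have \(r\)-th power \(1\), so they are
constants. Thus \(\varepsilon\) and \(\delta\) are \(\CC\)-linear combinations of
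pullbacks along \(U\)-morphisms. Distinct ring maps into a domain are linearly
independent by Dedekind's lemma. Applied over affine open subsets of \(U\), this
shows that \eqref{eq:relations} holds for the formal linear combinations
themselves.

\step{2}{Compactifying.}
Choose a closed embedding \(Y\subseteq\bA^n\), and a proper \(\bP^n\)-scheme \(X^c\)
whose restriction to \(\bA^n\) is \(X\). By induction on \(p\), we find pairs
\((W_p,E_p)\) with \(W_p-E_p=V_p\) such that the map to \(X^c\), the Galois actions,
and the maps \(g_u\colon V_p\to W_{p-1}\) all extend to \(W_p\).

To do so for a component \(V\) with group \(G\), let \(j\colon V\to Q\) be the
product of a compactification of \(V\) with these finitely many maps to \(X^c\) and
\(W_{p-1}\). Take the closure of the image of
\((j\gamma)_{\gamma\in G}\colon V\to\prod_{\gamma\in G}Q\), and apply \ref{q:res}.

Since \(V_p\) is proper over \(U\) and dense in \(W_p\), the divisor \(E_p\) is the
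preimage of \(X^c-U\). So the extended maps are morphisms of pairs. By
\eqref{eq:relations}, \(\delta\) makes \((W_\bullet,E_\bullet)\) a complex of pairs
over \(X^c\) with an idempotent endomorphism \(\varepsilon\). Let \(K_m\) be the
derived direct image of \(\cO(-mE_\bullet)\) on \(X^c\), restricted to \(X\).

\step{3}{\(\sN^\bullet\) is a direct summand of \(K_1\).}
Fix \(p\), and let \((W,E)\) be the part of \((W_p,E_p)\) over \(X\). As \(W\) is
normal, \(V_p\to X_p\) extends to a proper generically finite map
\(w\colon W\to X_p\), and \(E=\Supp(w^*\Delta_p)\). The divisor of the rational
section \(e_p\) of \(w^*\sN^p\) is \(-w^*\Delta_p\). Therefore \(\iota\) extends to a
map \(\sN^p\to w_*\cO(-E)\), and we obtain a map of complexes
\(\sN^\bullet\to\varepsilon K_1\). It is a quasi-isomorphism provided that each
\begin{equation}\label{eq:termwise}
  \iota\colon\sN^p\longrightarrow\varepsilon\,\RR w_*\cO(-E)
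\end{equation}
is one.

We check this after applying \(\RR\sHom(-,\omega_{X_p})\). The dual of
\(\RR w_*\cO(-E)\) is \(\RR w_*\omega_W(E)\). This is the sheaf \(w_*\omega_W(E)\) by
\ref{q:kv}, because \(E=\lceil t\,w^*\Delta_p\rceil\) for small rational \(t>0\). The
dual of \eqref{eq:termwise} is thus the restriction of
\[
  \tau\colon w_*\omega_W(E)\longrightarrow\omega_{X_p}\otimes(\sN^p)^{-1},
  \qquad\alpha\longmapsto\tr(\alpha/e_p),
\]
to the image of the transpose \(\varepsilon^\vee\). This restriction is an
isomorphism over \(U_p\) and its source is torsion-free, so it is injective.

Since \(\tau\varepsilon^\vee=\tau\), it remains to show that \(\tau\) is surjective.
Given a local section \(\eta\) of the target, put \(\alpha=e_p\cdot w^*\eta\). By
\ref{q:lc},
\[
  \dv(\alpha)\ge K_{W/X_p}-w^*\Delta_p\ge-E .
\]
So \(\alpha\) is a section of \(w_*\omega_W(E)\), and \(\tau(\alpha)=|G|\,\eta\).

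\step{4}{Conclusion.}
Fix \(k\). For large \(m\), we have \(\cO(-mE_p)\subseteq\sigma^k\cdot
\sM^{\otimes-k}(-E_p)\) over \(X\) for all \(p\). So \(K_m\to K_1\) factors through
\(\sigma^k\colon K_1\otimes\sM^{\otimes-k}\to K_1\). The maps
\(\DD^i(K_1)\to\DD^i(K_m)\) are injective, by Corollary \ref{cor:relative} and
duality for \(Y\subseteq\bA^n\). Hence \(\sigma^k\) is faithful on \(K_1\), and so on
its summand \(\sN^\bullet\).
\end{proof}

\section{Injectivity and vanishing over regular local rings}\label{sect:regular}
In this section, \((A,\fm)\) is a regular local \(\QQ\)-algebra.

\subsection{Approximation}
Localizing the algebras in \ref{q:popescu}, write \(A=\varinjlim A_\lambda\), where
each \(A_\lambda\) is a local ring of a smooth \(\QQ\)-variety and all maps are
local. Data of finite presentation over \(A\) descend to some \(A_\lambda\). We mark
these models, and their base changes to later indices, with subscripts.

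\begin{lemma}[Models are eventually regular]\label{lem:approx}
Let \(S\) be a regular proper \(A\)-scheme, and let \(\beta\) and \(s\) be sections of
invertible sheaves on \(S\). Suppose that \(\frac1r\dv(\beta)\) is a \(\QQ\)-divisor
with normal crossing support and coefficients at most \(1\), and that \(s\)
vanishes identically on no lc center of \((S,\frac1r\dv(\beta))\). Then, for all
large \(\lambda\), the models \((S_\lambda,\beta_\lambda,s_\lambda)\) have the same
properties. Moreover, \(S_\lambda\) is Tor-independent over \(A_\lambda\) from \(A\)
and from every \(A_\mu\) with \(\mu\ge\lambda\).
\end{lemma}
\begin{proof}
Cover \(S\) by finitely many \'etale charts \(S'\) of the following form. The
scheme \(S'\) is cut out by functions \(f_1,\ldots,f_c\) in an open subset \(O\) of
an affine space over \(A\). On \(S'\), the section \(\beta\) is a generator times
\(\prod z_j^{m_j}\), where the \(z_j\) are functions on \(O\) and \(m_j\le r\). At each
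\(x\in S'\), the \(f_i\) and those \(z_j\) that vanish at \(x\) are linearly
independent in \(\fm_{O,x}/\fm_{O,x}^2\). For large \(\lambda\), the \'etale covering,
the functions, and the expression for \(\beta\) descend to \(A_\lambda\).

Let \(x_\lambda\in S'_\lambda\) lie over the closed point of \(\Spec A_\lambda\). The
closed fiber of \(S'\) is obtained from that of \(S'_\lambda\) by a field extension,
so \(x_\lambda\) is the image of a point \(x\in S'\). The local map
\(\cO_{O_\lambda,x_\lambda}\to\cO_{O,x}\) sends a nontrivial linear relation modulo
the square of the maximal ideal to another such relation. So the \(f_i\) and the
vanishing \(z_j\) are part of a regular system of parameters of the regular local
ring \(\cO_{O_\lambda,x_\lambda}\).

Thus \(S'_\lambda\) is regular at \(x_\lambda\), and \(\dv(\beta_\lambda)\) has the
required form there. An lc center through \(x_\lambda\) is cut out by some of the
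\(z_j\) with \(m_j=r\). Its local ring is a domain, in which \(s_\lambda\) is nonzero
because its image in the corresponding local ring at \(x\) is nonzero. Every
nonempty closed subset of \(S_\lambda\) meets the closed fiber, so the first
assertion follows.

The same argument shows that the \(f_i\) form a regular sequence on
\(O_\lambda\), on \(O_\mu\), and on \(O\), at the points of the closed fibers of the
charts. Since \(O_\lambda\) is flat over \(A_\lambda\), the Koszul complex shows that
the higher Tor sheaves vanish at these points. They are coherent on \(S_\mu\)
(resp.\ \(S\)), so they vanish everywhere.
\end{proof}

\subsection{The injectivity theorem}
\begin{theorem}[Injectivity for root complexes]\label{thm:key}
Let \(X\) be proper over \(A\), and let \((\sN^\bullet,\beta)\) be a normal crossing
root complex on \(X\) whose twist \(\sH\) is globally generated. Let \(s\) be a
section of \(\sH\) that vanishes identically on no center. Then every power of
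\(\beta s\) is faithful on \(\sN^\bullet\).
\end{theorem}
\begin{proof}
Let \((\sM,r)\) be the type of \(\sN^\bullet\). Suppose first that \(A\) is a local
ring of a smooth affine \(\QQ\)-variety. Spread out the data, shrink the variety so
that the hypotheses persist, and extend scalars to \(\CC\). By flat base change,
it suffices to prove the assertion there.

As \(s\) vanishes on no center, the pairs \((X_p,B_p+\frac1{rn}\dv(s))\) are lc for
large \(n\). Let \(s'\) be a general member of a finite-dimensional space of
sections generating \(\sH\). By \ref{q:lc}, the section
\[
  \sigma=\beta^n\,s\,(s')^{n-1}\in\Gamma(X,\sM^{\otimes n})
\]
satisfies the hypotheses of Theorem \ref{thm:complex} for the type
\((\sM^{\otimes n},rn)\). So \(\sigma^k\) is faithful, and so is its factor
\((\beta s)^k\).

In general, descend \(X\), the root complex, \(\beta\), \(s\), and generators of
\(\sH\) to some \(A_\lambda\). Take \(\lambda\) so large that Lemma \ref{lem:approx}
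applies to all the \(X_p\). Since \(A_\lambda\) is regular, the dual of
\[
  (\beta_\lambda s_\lambda)^k\colon
  \RR\Gamma(X_\lambda,\sN_\lambda^\bullet\otimes\sM_\lambda^{\otimes-k})
  \longrightarrow\RR\Gamma(X_\lambda,\sN_\lambda^\bullet)
\]
is represented by a map \(\psi\) of bounded complexes of finite free
\(A_\lambda\)-modules. By Tor-independent base change on each \(X_{p,\lambda}\), the
corresponding maps over \(A_\mu\) and \(A\) are \(\psi\otimes A_\mu\) and
\(\psi\otimes A\). Each \(\psi\otimes A_\mu\) is injective on cohomology by the first
case. Hence so is their filtered colimit \(\psi\otimes A\).
\end{proof}

\subsection{The vanishing theorem}\label{sect:vanishing}
\begin{corollary}[Vanishing for root complexes]\label{cor:vanishing}
Let \(\phi\colon X\to P=\bP^n_A\) be proper, and let \((\sN^\bullet,\beta)\) be a normal
crossing root complex on \(X\) with twist \(\phi^*\cO(k)\), where \(k\ge1\). Put
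\(\sF^i=\sExt^i(\RR\phi_*\sN^\bullet,\omega_{P/A})\). Then \(H^j(P,\sF^i)=0\) for all
\(i\) and all \(j>0\).
\end{corollary}
\begin{proof}
We use induction on \(n\), for all \(A\) at once. The case \(n=0\) is trivial. For
\(m\ge0\), the complex \(\sN^\bullet(-m)\) also satisfies the hypotheses, and its
sheaves are the \(\sF^i(m)\).

Make the faithfully flat base change to the regular local ring
\(A'=A[t_0,\ldots,t_n]_{\fm A[t]}\). Let \(\Theta\simeq\bP^{n-1}_{A'}\) be the
hyperplane \(\sum t_lx_l=0\). On the chart \(x_l\ne0\), its equation is monic and
linear in \(t_l\). This has two consequences. First, \(\Theta\to P\) is a
localization of a smooth morphism, so \(\sN^\bullet(-m)\) restricts to a normal
crossing root complex over \(\Theta\). Second, the equation is a nonzerodivisor on
the base change of any coherent sheaf on \(X\) or \(P\). So restriction to \(\Theta\)
commutes with forming \(\RR\phi_*\) and \(\sExt^i\) here. As
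\(\omega_{\Theta/A'}=\omega_{P/A}(1)|_\Theta\), the sheaves of the restricted complex
are the \(\sF^i(m+1)|_\Theta\). They have no higher cohomology by induction.

Over \(A'\), the exact sequences
\[
  0\longrightarrow\sF^i(m)\longrightarrow\sF^i(m+1)\longrightarrow
  \sF^i(m+1)|_\Theta\longrightarrow0
\]
now show that \(H^j(\sF^i(m))\) injects into \(H^j(\sF^i(m+1))\) for \(j\ge2\). By Serre
vanishing and faithful flatness, \(H^j(P,\sF^i(m))=0\) for all \(j\ge2\) and \(m\ge0\).

Duality on \(P\) gives a spectral sequence
\(H^j(P,\sF^i(m))\Rightarrow\DD^{i+j-n}(\sN^\bullet(-m))\). It has only two columns,
so there are natural injections
\[
  H^1\bigl(P,\sF^i(m)\bigr)\hookrightarrow
  \DD^{i+1-n}\bigl(\sN^\bullet(-m)\bigr).
\]
Choose a linear form \(\ell\) over \(\QQ\) that vanishes on no center. Theorem
\ref{thm:key} with \(s=\ell^k\) shows that every \(\ell^m\) is faithful on
\(\sN^\bullet\). Hence \(H^1(P,\sF^i)\) injects into \(H^1(P,\sF^i(m))\), which is zero
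for \(m\gg0\).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}
\subsection{Schemes}
\begin{theorem}\label{thm:schemes}
Theorem \ref{thm:main} holds for schemes, with \(f\) any proper morphism.
\end{theorem}
\begin{proof}
Every point of a locally Noetherian scheme specializes to a closed point. We may
therefore replace \(Y\) (or \(Z\), in \ref{main:ok}) by the spectrum of its local
ring \(R\) at a closed point. By properness, this creates no new closed points on
\(X\). We may also assume that \(X\) is connected. Let \((\sN^\bullet,\beta)\) be the
root complex of Proposition \ref{prop:dual}.

Let \(\fp\) be a prime of \(R\). By Cohen's theorem, the completion \(\hat R_\fp\) of
\(R_\fp\) is a quotient of a regular local \(\QQ\)-algebra \(A\). The map
\(R\to\hat R_\fp\) is regular. So \(\sN^\bullet\) pulls back to a normal crossing root
complex \(\hat\sN^\bullet\) on the proper \(A\)-scheme \(X\otimes_R\hat R_\fp\), and each
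of its centers dominates an lc center of \((X,B)\). The dualizing complexes
\(\omega_R^\bullet\otimes_R\hat R_\fp\) and \(\RR\!\Hom_A(\hat R_\fp,A)\) agree up to
shift. Grothendieck duality thus gives an integer \(c\) and isomorphisms
\begin{equation}\label{eq:duality}
  H^i(X,\sL\otimes\sL')\otimes_R\hat R_\fp\simeq
  \DD^{i+c}\bigl(\hat\sN^\bullet\otimes\sL'^{-1}\bigr),
\end{equation}
natural in the invertible sheaf \(\sL'\).

Suppose that \(\sH\) is globally generated, and that \(s\in\Gamma(X,\sH)\) vanishes on
no lc center meeting \(X\otimes_RR_\fp\). Apply Theorem \ref{thm:key} to \(s^2\). By
\eqref{eq:duality}, we obtain:
\begin{equation}\label{eq:star}
  \text{multiplication by any factor of \((\beta s^2)^k\) is injective on
  \(H^i(X,\sL)_\fp\).}
\end{equation}

For \ref{main:ev}, take \(s=1\). The equation of \(D\) divides a power of \(\beta\), so
\eqref{eq:star} applies. For \ref{main:tk}, take \(s\) to be the equation of \(D\).

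For \ref{main:tf}, suppose that \(\fp\) is not the image of the generic point of an
lc center. By prime avoidance, some \(h\in\fp\) vanishes on no lc center meeting
\(X\otimes_RR_\fp\). A general \(\QQ\)-linear combination \(s_0\) of generators of \(\sH\)
vanishes on no lc center. By \eqref{eq:star} with \(s=hs_0\), the element \(h\) is a
nonzerodivisor on \(H^i(X,\sL)_\fp\). So \(\fp\) is not an associated prime.

For \ref{main:ok}, let \(\fp\) be the maximal ideal. Embed \(Y\) in \(\bP^n_R\) by a
power \(\sA^{\otimes k}\), and let \(\phi\colon X\otimes_R\hat R_\fp\to\bP^n_A\) be the
induced map. After raising its type to the \(k\)-th power,
\((\hat\sN^\bullet,\beta^k)\) has twist \(\phi^*\cO(2)\). By duality for \(\phi\), the
sheaves \(\sF^i\) of Corollary \ref{cor:vanishing} are the base changes of the
\(R^if_*\sL\), up to a shift of index. That corollary and faithful flatness finish
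the proof.
\end{proof}

\subsection{The other categories of spaces}
This last reduction is the same as in \cite[\S8.8]{Mur24}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions are local on \(Y\), or on \(Z\) in \ref{main:ok}. In case (0), the
hypotheses are by definition imposed over a smooth covering of this base by
schemes. Theorem \ref{thm:schemes} applies there, and its conclusions descend by
flat base change.

In the other cases, we may assume that the base is affine (case (I)) or affinoid,
with ring of functions \(R\), and that \(f\) and \(g\) are projective. We use the
following GAGA statements. The ring \(R\) is a Noetherian, locally quasi-excellent
\(\QQ\)-algebra with a dualizing complex. Projective spaces over the base, and
morphisms between them, come from projective \(R\)-schemes by analytification (by
completion in case (I)). This functor is an exact equivalence on coherent sheaves,
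commutes with higher direct images, and preserves dualizing complexes and
completed local rings at closed points. See \cite[\S5]{EGAIII},
\cite[Appendices B and C]{AT19}, \cite[Annexe A]{Poi10}, \cite{Kop74}, and
\cite[\S6]{Hub07} for the five cases in order, and \cite[\S\S23--25]{LM} for
dualizing complexes.

The hypotheses on \((X,B)\), \(\sL\), \(\sH\), and \(D\) therefore hold on the algebraic
models. Associated subspaces and lc centers are also computed on these models.
Theorem \ref{thm:schemes} now gives all four assertions.
\end{proof}

We end by showing why local projectivity in \ref{main:ok} has to refer to \(Z\) for
complex analytic spaces.

\begin{example}\label{ex:counter}
Let \(\Lambda\) be an order in an indefinite quaternion division algebra over
\(\QQ\). Let \(\Gamma\subseteq\mathrm{SL}_2(\mathbf{R})\) be a torsion-free subgroup of
finite index in its group of units of norm one. The quotient
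\(Y=\Gamma\backslash\mathfrak{H}\) of the upper half-plane is a projective curve of
genus at least \(2\). The flat bundle \(\sV=\Gamma\backslash(\mathfrak{H}\times\CC^2)\)
has a line subbundle \(\sA\), spanned by \((z,1)\) over \(z\in\mathfrak{H}\). It is ample
because \(\sA^{\otimes2}\simeq\omega_Y\).

Fix an elliptic curve \(E\), and put
\(X=\Gamma\backslash(\mathfrak{H}\times(\Lambda\otimes_{\mathbf{Z}}E))\). The projection
\(f\colon X\to Y\) is locally a product with \(E^4\), so it is projective locally on
\(Y\). As \(\Lambda\otimes\CC\simeq\CC^2\oplus\CC^2\) as a representation of \(\Gamma\), we
have \(\omega_X\simeq f^*\omega_Y\) and \(R^1f_*\cO_X\simeq(\sV^\vee)^{\oplus2}\). For
\(\sL=\omega_X\otimes f^*\sA\), Serre duality gives
\[
  H^1(Y,R^1f_*\sL)^\vee\simeq\Hom(\sA,\sV)^{\oplus2}\ne0 .
\]
So the conclusion of \ref{main:ok} fails with \(B=0\) and \(Z\) a point.
\end{example}

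\end{document}
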